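\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\newcommand{\nn}{\overline{e}}

\begin{document}

\title{The independence profile of cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C35, 05C69}
\keywords{Minimum degree, independence number, Ramsey--Tur\'an theory}

\begin{abstract}
Hou and Wang asked which minimum degree forces a $K_r$-free graph on $n$ vertices
to have an independent set of size $n/\ell$, where $\ell\ge r$. We determine this
threshold exactly for every $r$ and all but finitely many $\ell$. The main case is
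that of even $r$, where the answer is
$\bigl(\frac{3r-10}{3r-4}+\frac{3r-8}{(3r-4)\ell}\bigr)n$.
In particular, for even cliques the minimum degree version of the Ramsey--Tur\'an
problem differs from the average degree version already in the linear term.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimum degree conditions}

By Tur\'an's theorem~\cite{Turan} the densest $K_r$-free graphs are $(r-1)$-partite.
Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES} showed that a $K_r$-free graph $G$ on $n$
vertices has this property as soon as $\delta(G)>\frac{3r-7}{3r-4}n$. Such a graph
satisfies $\alpha(G)\ge n/(r-1)$, but for this last conclusion a weaker hypothesis
suffices. The following sharp result was conjectured by Brandt and recently proved
in~\cite{HW}.

\begin{thm}[Hou and Wang]\label{thm:HW}
If $r\ge 3$ and $G$ is a $K_r$-free graph on $n$ vertices with
$\delta(G)>\frac{5r-11}{5r-5}n$, then $\alpha(G)\ge n/(r-1)$.
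\end{thm}

In the same article the following counterpart of the chromatic profile is introduced.

\begin{dfn}
For a graph $H$ and a positive integer $\ell$ let $\delta_\alpha(H,\ell)$ be the infimum
of all $d\in[0,1]$ such that every $H$-free graph $G$ with $\delta(G)>d|V(G)|$ satisfies
$\alpha(G)\ge |V(G)|/\ell$. The function $\ell\mapsto\delta_\alpha(H,\ell)$ is
the \emph{independence profile} of $H$.
\end{dfn}

Equivalently, $\delta_\alpha(H,\ell)$ is the supremum of $\delta(G)/|V(G)|$ over all
$H$-free graphs $G$ with $\alpha(G)<|V(G)|/\ell$. Theorem~\ref{thm:HW} and its sharpness
say that $\delta_\alpha(K_r,r-1)=\frac{5r-11}{5r-5}$, and Hou and Wang ask for the exact
values of $\delta_\alpha(K_r,\ell)$ when $\ell\ge r$.

\subsection{Graphs with small independence number}

For large $\ell$ this question belongs to Ramsey--Tur\'an theory. Write $f_r(a)$ for the
limit, as $n\to\infty$, of the largest edge density of a $K_r$-free graph on $n$ vertices
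with independence number less than $an$. Work of Erd\H{o}s and S\'os~\cite{ES},
Szemer\'edi~\cite{Sz72}, Bollob\'as and Erd\H{o}s~\cite{BE}, and Erd\H{o}s, Hajnal, S\'os,
and Szemer\'edi~\cite{EHSS} determined $\lim_{a\to0}f_r(a)$. Fox, Loh, and
Zhao~\cite{FLZ} showed $f_4(a)=\frac14+\Theta(a)$, and L\"uders and Reiher~\cite{LR-RT}
proved that
\begin{equation}\label{eq:edges}
f_r(a)=
\begin{cases}
\frac{r-3}{r-1}+a & \text{for odd } r\ge 3,\\[2pt]
\frac{3r-10}{3r-4}+a-a^2 & \text{for even } r\ge 4
\end{cases}
\end{equation}
whenever $a$ is small enough in terms of $r$. By passing to blow-ups one sees that
$\delta_\alpha(K_r,\ell)\le f_r(1/\ell)$. For large $\ell$ this appears to be the best
upper bound known so far.

We need two of the constructions behind~\eqref{eq:edges}. The first is due to
Brandt~\cite{Brandt}.

\begin{thm}[Brandt]\label{thm:Brandt}
The numbers $d/m$ for which there is a $d$-regular triangle-free graph on $m$ vertices
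with independence number $d$ are dense in $[0,\frac13]$.
\end{thm}

We call such graphs \emph{Brandt graphs}. A balanced blow-up of a Brandt graph is again
a Brandt graph, with the same ratio $d/m$. The second construction is from~\cite{BE}
(see also~\cite[Section~8]{FLZ}).

\begin{thm}[Bollob\'as and Erd\H{o}s]\label{thm:BE}
For $m\to\infty$ there are $K_4$-free graphs with vertex set $X\dcup Y$, where
$|X|=|Y|=m$, which have minimum degree at least $(\frac12-o(1))m$ and independence
number $o(m)$, and in which neither $X$ nor $Y$ contains a triangle.
\end{thm}

\subsection{Results}\label{subsec:results}

For every $r$ we determine all but finitely many values of the independence profile
of $K_r$. The odd case follows quickly from known results.

\begin{thm}\label{thm:odd}
If $r\ge 3$ is odd and $\ell\ge\frac32(r-1)$, then
\[
\delta_\alpha(K_r,\ell)=\frac{r-3}{r-1}+\frac1\ell\,.
\]
\end{thm}

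For the lower bound write $r=2k+1$. Since $k/\ell\le\frac13$, there are numbers
$a<1/\ell$ arbitrarily close to $1/\ell$ such that $ka$ is the ratio of a Brandt graph.
The join of $k$ copies of this graph is $K_r$-free. If its order is $n$, then it has
independence number $an$ and is regular of degree $\bigl(\frac{k-1}{k}+a\bigr)n$.

So for odd cliques minimum degree and average degree lead to the same answer. Our main
result shows that even cliques behave differently.

\begin{thm}\label{thm:even}
For every even $r\ge 4$ there is an integer $\ell_0(r)$ such that
\[
\delta_\alpha(K_r,\ell)=\frac{3r-10}{3r-4}+\frac{3r-8}{3r-4}\cdot\frac1\ell
\]
holds for all $\ell\ge\ell_0(r)$.
\end{thm}

For instance, $\delta_\alpha(K_4,\ell)=\frac14+\frac1{2\ell}$ for all large $\ell$. The
upper bound is immediate from the following inequality, which has no error term.

\begin{thm}\label{thm:ineq}
For every $k\ge 2$ there is some $\gamma>0$ such that every $K_{2k}$-free graph $G$ on
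$n$ vertices with $\alpha(G)\le\gamma n$ satisfies
\[
(3k-2)\,\delta(G)<(3k-5)\,n+(3k-4)\,\alpha(G)\,.
\]
\end{thm}

The lower bound in Theorem~\ref{thm:even} holds whenever $r=2k$ and $\ell\ge 3k$.
To see this, use Theorem~\ref{thm:Brandt} to choose $a<1/\ell$, as close to $1/\ell$
as we please, such that $\frac{(3k-2)a}{3+2a}$ is the ratio of a Brandt graph. This
is possible because the fraction is less than $\frac13$ for $a\le\frac1{3k}$. Let
$n\to\infty$ and take
\begin{enumerate}
\item[$\bullet$] a graph on $X\dcup Y$ as in Theorem~\ref{thm:BE}, with
$m=\frac{2-4(k-1)a}{3k-2}n+O(1)$;
\item[$\bullet$] two independent sets $X_*$ and $Y_*$ of size $\lfloor an\rfloor$;
\item[$\bullet$] Brandt graphs on sets $Z_3,\dots,Z_k$ of size
$\frac{3+2a}{3k-2}n+O(1)$ whose degree is $an+O(1)$.
\end{enumerate}
Altogether there are $n+O(1)$ vertices. Join $X_*$ completely to $Y\cup Y_*$ and $Y_*$
completely to $X$. This modification of the Bollob\'as--Erd\H{o}s graph is due to Fox,
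Loh, and Zhao~\cite{FLZ}. It creates no $K_4$, as $X\cup X_*$ and $Y\cup Y_*$ are
triangle-free. Finally, join each $Z_i$ completely to all vertices outside $Z_i$.
Brandt graphs are used for the same purpose in~\cite{LR-RT}.

The resulting graph has clique number at most $3+2(k-2)=2k-1$ and independence number
$(a+o(1))n$. A vertex in $Z_i$ has $|Z_i|-an+O(1)$ non-neighbours, and every other vertex
has at most $\frac32m+an+o(n)$ of them. Both numbers equal
$\frac{3-(3k-4)a}{3k-2}n+o(n)$, so the minimum degree is at least
\[
\Bigl(\frac{3k-5}{3k-2}+\frac{3k-4}{3k-2}\,a-o(1)\Bigr)n\,,
\]
as required.

Our results do not cover all pairs $(r,\ell)$. If $r$ is odd and
$r-1\le\ell<\frac54(r-1)$, then Theorem~\ref{thm:HW} and the join of $\frac{r-1}2$
pentagons give $\delta_\alpha(K_r,\ell)=\frac{5r-11}{5r-5}$. What remains open is
therefore the range $\frac54(r-1)\le\ell<\frac32(r-1)$ for odd $r$ and the range
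$r\le\ell<\ell_0(r)$ for even $r$. Our value of $\ell_0(r)$ comes from the regularity
lemma and is very large. Some restriction on $\ell$ is necessary, however: the Paley graph
on $17$ vertices shows $\delta_\alpha(K_4,5)\ge\frac8{17}>\frac14+\frac1{10}$.

Throughout, every vertex counts as one of its own non-neighbours. Thus in a graph $G$ on
$n$ vertices no vertex has more than $n-\delta(G)$ non-neighbours.

\section{The approximate structure}

In this section we show that a graph which comes close to the bound in
Theorem~\ref{thm:ineq} roughly resembles the construction above. This step follows a
familiar route, and a similar partition is obtained in~\cite{LR-RT}. We use the weighted
Andr\'asfai--Erd\H{o}s--S\'os theorem from~\cite{LR-AES}. It is stated there for
$k\ge3$, together with the remark that the case $k=2$ follows from~\cite{AES}.

\begin{thm}[L\"uders and Reiher]\label{thm:wAES}
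Let $k\ge2$ and let $w\colon[t]^2\to\{0,1,2\}$ be symmetric and zero on the diagonal.
Suppose that
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{it:free} there are no sets $\varnothing\ne B\subseteq A\subseteq[t]$ with
$|A|+|B|=2k$ such that $w(i,j)\ge1$ for all distinct $i,j\in A$ and $w(i,j)=2$ for all
distinct $i,j\in B$;
\item\label{it:deg} $\sum_j w(i,j)>\frac{14k-24}{7k-5}t$ for every $i\in[t]$.
\end{enumerate}
Then there is a partition $[t]=W_1\dcup\dots\dcup W_k$ such that $w$ vanishes within
each class and is at most $1$ on $W_1\times W_2$.
\end{thm}

The regularity lemma transfers this statement to graphs.

\begin{lemma}\label{lem:coarse}
For all $k\ge2$ and $\eta>0$ there is some $\gamma>0$ with the following property. Every
$K_{2k}$-free graph $G$ on $n$ vertices with $\alpha(G)\le\gamma n$ and
$\delta(G)\ge\frac{3k-5}{3k-2}n$ has a partition $V(G)=V_1\dcup\dots\dcup V_k$ such that
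$e(V_i)\le\eta n^2$ for all $i\in[k]$ and
\begin{equation}\label{eq:half}
e(S,T)\le\tfrac12|S||T|+\eta n^2
\quad\text{for all } S\subseteq V_1 \text{ and } T\subseteq V_2\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose constants $\eta,k^{-1}\gg d\gg\eps\gg M^{-1}\gg\gamma$, and note that
$n\ge1/\gamma$. The degree form of Szemer\'edi's regularity lemma
(see~\cite[Theorem~1.10]{KS}) yields a partition $V(G)=U_0\dcup U_1\dcup\dots\dcup U_t$
and a spanning subgraph $G'$ of $G$ such that
\begin{enumerate}
\item[$\bullet$] $t\le M$, $|U_0|\le\eps n$, and $U_1,\dots,U_t$ are independent in $G'$
and have a common size $m$;
\item[$\bullet$] $d_{G'}(v)\ge d_G(v)-(d+\eps)n$ for every vertex $v$;
\item[$\bullet$] for distinct $i,j\in[t]$ the pair $(U_i,U_j)$ is $\eps$-regular in $G'$,
and its density $d_{ij}$ is either $0$ or larger than $d$.
\end{enumerate}
Put $d_{ii}=0$. Let $w(i,j)$ be $0$ if $d_{ij}=0$, let it be $2$ if
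$d_{ij}>\frac12+d$, and let it be $1$ otherwise. In each case $w(i,j)\ge2(d_{ij}-d)$.
Averaging the degrees in $U_i$ gives $m\sum_jd_{ij}\ge\delta(G)-(d+2\eps)n$, whence
\[
\sum_j w(i,j)\ge\Bigl(\frac{6k-10}{3k-2}-4d-4\eps\Bigr)t\,.
\]
Since $\frac{6k-10}{3k-2}-\frac{14k-24}{7k-5}=\frac{2}{(3k-2)(7k-5)}>0$, this verifies
condition~\ref{it:deg} of Theorem~\ref{thm:wAES}.

Condition~\ref{it:free} follows from the embedding argument of~\cite{EHSS}, which we
recall. Given sets $B\subseteq A$ violating it, we go through the indices in $A$, starting
with those in $A\smallsetminus B$, and build a clique in $G$. For every index $j$ not yet
treated we keep a set $S_j\subseteq U_j$ of common neighbours of the vertices chosen so
far. Initially $S_j=U_j$. Each step will retain at least a $\frac d2$-fraction of $S_j$,
so that $|S_j|\ge(d/2)^{2k}m$ at all times.

When we reach $i$, regularity implies that all but at most $2k\eps m$ vertices of $S_i$
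have at least $(d_{ij}-\eps)|S_j|$ neighbours in $S_j$ for every later $j$. There are more
than $\gamma n$ such vertices. If $i\notin B$, we choose one of them. If $i\in B$, we
choose two of them that are adjacent in $G$. In this case every later $j$ lies in $B$,
so the two vertices have at least $(2d-2\eps)|S_j|$ common neighbours in $S_j$. The process
ends with a clique of order $|A|+|B|=2k$, a contradiction.

Now let $W_1,\dots,W_k$ be as in Theorem~\ref{thm:wAES}, put
$V_i=\bigcup_{j\in W_i}U_j$, and distribute $U_0$ arbitrarily among these sets. At most
$(d+2\eps)n^2$ edges of $G$ meet $U_0$ or are missing from $G'$, and these include all
edges inside the classes. Moreover, for $i\in W_1$ and $j\in W_2$ regularity gives
\[
e_{G'}(S\cap U_i,T\cap U_j)\le(\tfrac12+d)|S\cap U_i||T\cap U_j|+\eps m^2\,.
\]
Summing over $i$ and $j$ we obtain~\eqref{eq:half}.
\end{proof}

By moving a few vertices we gain control over every single vertex.

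\begin{prop}\label{prop:partition}
For all $k\ge2$ and $\vartheta>0$ there is some $\gamma\in(0,\vartheta]$ with the
following property. Let $G$ be a $K_{2k}$-free graph on $n=(3k-2)u$ vertices, where $u$
is real, with $\alpha(G)\le\gamma n$ and $\delta(G)\ge n-3u$. Then there is a partition
$V(G)=X\dcup Y\dcup Z_3\dcup\dots\dcup Z_k$ such that the following holds.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{it:size} The sizes of $X$ and $Y$ differ from $2u$ by at most $\vartheta n$,
and those of $Z_3,\dots,Z_k$ differ from $3u$ by at most $\vartheta n$.
\item\label{it:inner} Every vertex has at most $\vartheta n$ neighbours in its own class.
\item\label{it:typ} All but at most $\vartheta n$ vertices of $X\cup Y$ have at most
$\vartheta n$ non-neighbours in each of the sets $Z_j$.
\item\label{it:ext} Let $J\subseteq\{3,\dots,k\}$ and let $Q$ be a clique with at least
$\vartheta n$ common neighbours in $Z_j$ for every $j\in J$. Then $Q$ extends to a clique
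of order $|Q|+2|J|$. If $Q$ also has at least $\vartheta n$ common neighbours in each of
$X$ and $Y$, then it extends to a clique of order $|Q|+2|J|+3$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\vartheta,k^{-1}\gg\xi\gg\eta\gg\gamma$, take the partition from
Lemma~\ref{lem:coarse}, and set $n_i=|V_i|$. Implied constants below depend only on $k$.
Let $\nn(S,T)$ be the number of non-adjacent pairs in $S\times T$. We know that
\begin{equation}\label{eq:nonedges}
\nn(V_i,V(G))\le3un_i\,,\qquad
\nn(V_i,V_i)\ge n_i^2-2\eta n^2\,,\qquad
\nn(V_1,V_2)\ge\tfrac12n_1n_2-\eta n^2\,.
\end{equation}
The first two estimates give $n_i\le3u+O(\eta n)$ for all $i$, and hence
$n_1,n_2\ge u-O(\eta n)$. Using the third estimate as well we arrive at
\[
n_1+\tfrac12n_2\le3u+O(\eta n)\,,\quad
n_2+\tfrac12n_1\le3u+O(\eta n)\,,\quad
n_i\le3u+O(\eta n)\ \ (i\ge3)\,.
\]
If these $k$ inequalities are added with the coefficients $\frac23,\frac23,1,\dots,1$,
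the result is $n\le n+O(\eta n)$. So each of them is an equality up to $O(\eta n)$. This
means that $n_1,n_2=2u+O(\eta n)$ and $n_i=3u+O(\eta n)$ for $i\ge3$.

Returning to~\eqref{eq:nonedges} we infer that $\nn(V_i,V_j)=O(\eta n^2)$ whenever
$i\ne j$ and $\{i,j\}\ne\{1,2\}$, and that $e(V_1,V_2)\ge\frac12n_1n_2-O(\eta n^2)$.
Applying~\eqref{eq:half} to the pairs $(V_1\smallsetminus S,V_2)$ and
$(S,V_2\smallsetminus T)$ we conclude that
\begin{equation}\label{eq:lower}
e(S,T)\ge\tfrac12|S||T|-O(\eta n^2)
\quad\text{for all } S\subseteq V_1 \text{ and } T\subseteq V_2\,.
\end{equation}

Call $v\in V_i$ \emph{typical} if it has at most $\xi n$ neighbours in $V_i$ and at most
$\xi n$ non-neighbours in every $V_j$ with $j\ne i$ and $\{i,j\}\ne\{1,2\}$. The number
of atypical vertices is $O(\eta n/\xi)$ and thus at most $\xi n$.

We claim that~\ref{it:ext} holds for the partition $V_1,\dots,V_k$, even with
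$\vartheta n/2$ in place of $\vartheta n$. For its second statement let $S$ and $T$ be the
sets of typical common neighbours of $Q$ in $V_1$ and $V_2$. Both have at least
$\vartheta n/3$ elements, so by~\eqref{eq:lower} some vertex of $T$ has at least
$|S|/3>\alpha(G)$ neighbours in $S$. Two of them are adjacent, and we add the resulting
triangle to $Q$. For the first statement we skip this step. We then treat the indices
$j\in J$ one at a time. As fewer than $2k$ vertices have been added, all of them typical,
the current clique has at least $\vartheta n/2-(2k+1)\xi n>\alpha(G)$ typical common
neighbours in $V_j$. So we can add two adjacent ones. This proves the claim.

Since $G$ is $K_{2k}$-free, the claim applied to $|Q|=1$ and $J=\{3,\dots,k\}$ shows that
every vertex has fewer than $\vartheta n/2$ neighbours in some $V_i$. Move each atypical
vertex to such a class, and call the new classes $X,Y,Z_3,\dots,Z_k$. Since at most
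$\xi n$ vertices are moved, properties \ref{it:size}--\ref{it:ext} follow.
\end{proof}

\section{The proof of Theorem~\ref{thm:odd}}

The upper bound is Fajtlowicz's inequality~\cite{Faj} for the complementary graph. We
include the short argument.

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $G$ be a $K_r$-free graph on $n$ vertices and let $K$ be a largest clique in $G$. Every
vertex has a non-neighbour in $K$. For $v\in K$, the vertices whose only non-neighbour in
$K$ is $v$ form an independent set, for otherwise $v$ could be exchanged for two of them.
Counting non-adjacent pairs in $K\times V(G)$ we obtain
\[
|K|\bigl(n-\delta(G)\bigr)\ge2n-|K|\,\alpha(G)\,.
\]
As $|K|\le r-1$, it follows that $\delta(G)\le\frac{r-3}{r-1}n+\alpha(G)$. Together with the
construction in Subsection~\ref{subsec:results} this proves the theorem.
\end{proof}

\section{The proof of Theorem~\ref{thm:even}}

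It remains to establish Theorem~\ref{thm:ineq}. In the partition from
Proposition~\ref{prop:partition} we shall select an edge in $X$, an edge in $Y$, and a
vertex in each $Z_j$. Then we count non-neighbours, with weight $1$ for the four ends of
the edges and weight $3$ for the other vertices. For an arbitrary selection this gives the
desired inequality with an error term, namely the number of neighbours that the four ends
have in their own classes. These numbers are positive and may be linear in $n$.

The point of the proof is that they can be paid for. If the degrees inside $X$ are about
$d$, then $X$ contains far more than $d$ vertices with almost identical neighbourhoods
in~$Y$, and some edge in $Y$ misses many of these vertices with both of its ends. The
following lemma locates such a set.

\begin{lemma}\label{lem:walks}
Let $F$ be a triangle-free graph on $N$ vertices with $\alpha(F)\le N/810$. Then there are
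an integer $d\ge1$ and a vertex $z$ such that
\begin{enumerate}[label={\upshape(\roman*)}]
\item all but at most $N/5$ vertices of $F$ have degree at most $10d$;
\item more than $80d$ vertices can be reached from $z$ by a walk of length two.
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $I$ of vertices let $N[I]$ consist of $I$ and all neighbours of vertices in $I$.
Choose a largest independent set $I$ with $|N[I]|\le81|I|$, noting that the empty set
qualifies. The set $R=V(F)\smallsetminus N[I]$ omits at most $81\alpha(F)\le N/10$
vertices. In particular, it contains an edge.

Let $z\in V(F)$ have as many neighbours in $R$ as possible, and let $d\ge1$ be their
number. The degrees of the vertices in $R$ add up to at most $dN$. Hence at most $N/10$ of
these vertices have degree larger than $10d$, which proves~(i).

The set $S$ of neighbours of $z$ in $R$ is independent, because $F$ is triangle-free.
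So $I\cup S$ is independent too, and the choice of $I$ yields
$|N[I\cup S]|>81(|I|+d)$. Consequently $|N[S]|>81d$. Thus more than $80d$ vertices have a
neighbour in $S$, and~(ii) follows.
\end{proof}

For the rest of this section fix $k\ge2$, set $\vartheta=10^{-4}/k$, and let $\gamma$ be
given by Proposition~\ref{prop:partition}. Let $G$ be a $K_{2k}$-free graph on $n=(3k-2)u$
vertices with $\alpha=\alpha(G)\le\gamma n$, and write $D=n-\delta(G)$. The inequality to
be proved is equivalent to
\begin{equation}\label{eq:goal}
3n<(3k-2)D+(3k-4)\alpha\,.
\end{equation}
We may therefore suppose $D\le3u$ and take a partition $X,Y,Z_3,\dots,Z_k$ with the
properties \ref{it:size}--\ref{it:ext}. Observe that
\[
\alpha\le\vartheta n\le u/1000\,.
\]
By~\ref{it:size} and~\ref{it:inner},
\begin{equation}\label{eq:budget}
\begin{aligned}
&\text{a vertex in $Z_j$ has at most $2\vartheta n$ non-neighbours outside its class,}\\
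&\text{a vertex in $X\cup Y$ has at most $u+2\vartheta n$ non-neighbours outside its class.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:Z}
We have $|Z_j|\le D+\alpha$ for all $j\in\{3,\dots,k\}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:budget}, a triangle in $Z_j$ would have at least $2u-7\vartheta n$ common
neighbours in every other class. By~\ref{it:ext} it would then extend to a clique of order
$3+2(k-3)+3=2k$. So $Z_j$ is triangle-free. Hence each of its vertices has at most
$\alpha$ neighbours and at most $D$ non-neighbours in $Z_j$.
\end{proof}

The next two lemmata also hold with $X$ and $Y$ interchanged.

\begin{lemma}\label{lem:common}
The ends of an edge $xx'$ in $X$ have at most $\alpha$ common neighbours in $Y$.
\end{lemma}

\begin{proof}
Let $C$ be the set of these common neighbours. An edge $yy'$ in $C$ gives a clique
$\{x,x',y,y'\}$. By~\ref{it:ext}, such a clique cannot have $\vartheta n$ common neighbours
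in each of $Z_3,\dots,Z_k$, because $4+2(k-2)=2k$.

Assume first that $|C|>2\vartheta n$. By~\ref{it:typ} there is an edge $yy'$ in $C$ whose
ends have at most $\vartheta n$ non-neighbours in each $Z_j$. In view of~\eqref{eq:budget}
the four vertices have at least
\[
(3u-\vartheta n)-2(u+2\vartheta n)-2\vartheta n\ge\vartheta n
\]
common neighbours in each $Z_j$, which is impossible.

Thus $|C|\le2\vartheta n$, and the numbers of non-neighbours of $x$ and $x'$ in $Y$ add up
to at least $|Y|-|C|\ge2u-3\vartheta n$. By~\eqref{eq:budget}, this leaves them with a total
of at most $7\vartheta n$ non-neighbours in $Z_3\cup\dots\cup Z_k$. Now an arbitrary edge
$yy'$ in $C$ would lead to a clique with at least
\[
(3u-\vartheta n)-7\vartheta n-2(u+2\vartheta n)\ge\vartheta n
\]
common neighbours in each $Z_j$. So $C$ is independent.
\end{proof}

\begin{lemma}\label{lem:flip}
For every edge $xx'$ in $X$, all but at most $8\vartheta n$ vertices of $Y$ are adjacent to
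exactly one of $x$ and $x'$, and $x$ has at least $\frac12|Y|-4\vartheta n$ non-neighbours
in $Y$. Moreover, $X$ is triangle-free.
\end{lemma}

\begin{proof}
By~\eqref{eq:budget} and~\ref{it:size}, each of $x$ and $x'$ has at least
$|Y|-u-2\vartheta n\ge\frac12|Y|-3\vartheta n$ neighbours in $Y$. By
Lemma~\ref{lem:common} at most $\vartheta n$ vertices of $Y$ are adjacent to both. So at most
$7\vartheta n$ are adjacent to neither, and at least $\frac12|Y|-4\vartheta n$ are adjacent
to $x'$ but not to $x$.

No vertex can be adjacent to exactly one end of each edge of a triangle. A triangle in $X$
would therefore imply $|Y|\le24\vartheta n$, contrary to~\ref{it:size}.
\end{proof}

We can now choose the two edges.

\begin{lemma}\label{lem:XY}
We have $3\bigl(|X|+|Y|\bigr)<4D+2\alpha$.
\end{lemma}

\begin{proof}
The graphs $G[X]$ and $G[Y]$ are triangle-free and have at least $810\alpha$ vertices. So
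Lemma~\ref{lem:walks} applies to both and yields integers $d_X$ and $d_Y$. By symmetry we
may assume $d_X\ge d_Y$, and we write $d=d_X$. Call a vertex of $X\cup Y$ \emph{light} if it
has at most $10d$ neighbours in its own class. At least four fifths of the vertices in $X$
are light, and the same holds for $Y$. In particular, there is an edge $xx'$ in $X$ with
two light ends.

Lemma~\ref{lem:walks} also provides a vertex $z\in X$ and a set $L\subseteq X$ with
$|L|>80d$ all of whose members are reached from $z$ by walks of length two inside $X$. Let
$M$ be the set of non-neighbours of $z$ in $Y$. Since $z$ lies on an edge in $X$,
Lemma~\ref{lem:flip} gives $|M|\ge\frac12|Y|-4\vartheta n$. Applied to the two edges of a
walk, the same lemma shows that every vertex of $L$ has at most $16\vartheta n$ neighbours
in $M$. Hence at most $64\vartheta n$ vertices of $M$ have more than $|L|/4$ neighbours
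in $L$. So the number of light vertices in $M$ with at most $|L|/4$ neighbours in $L$ is at
least
\[
\tfrac12|Y|-4\vartheta n-\tfrac15|Y|-64\vartheta n>\alpha\,.
\]
Two of them, say $y$ and $y'$, are adjacent. They have at least $|L|/2>40d$ common
non-neighbours in $X$.

We count the non-neighbours of the four chosen vertices. As they are light,
\[
\nn(\{x,x'\},X)\ge2|X|-20d
\qquad\text{and}\qquad
\nn(\{y,y'\},Y)\ge2|Y|-20d\,.
\]
The number $\nn(\{y,y'\},X)$ equals $|X|$, minus the number of common neighbours of $y$ and
$y'$ in $X$, plus the number of their common non-neighbours in $X$. The analogous formula
holds for $\nn(\{x,x'\},Y)$. Thus Lemma~\ref{lem:common} yields
\[
\nn(\{y,y'\},X)>|X|-\alpha+40d
\qquad\text{and}\qquad
\nn(\{x,x'\},Y)\ge|Y|-\alpha\,.
\]
The four left sides add up to at most $4D$, while the four right sides add up to
$3(|X|+|Y|)-2\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ineq} and~\ref{thm:even}]
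Lemma~\ref{lem:XY} and Lemma~\ref{lem:Z} give
\begin{align*}
3n=3\bigl(|X|+|Y|\bigr)+3\sum_{j=3}^k|Z_j|
&<4D+2\alpha+3(k-2)(D+\alpha)\\
&=(3k-2)D+(3k-4)\alpha\,.
\end{align*}
This is~\eqref{eq:goal}, so Theorem~\ref{thm:ineq} is proved.

Now let $r=2k$ and $\ell\ge1/\gamma$. Every $K_r$-free graph $G$ on $n$ vertices with
$\alpha(G)<n/\ell$ satisfies
\[
\frac{\delta(G)}{n}<\frac{3k-5}{3k-2}+\frac{3k-4}{3k-2}\cdot\frac1\ell
=\frac{3r-10}{3r-4}+\frac{3r-8}{3r-4}\cdot\frac1\ell\,.
\]
Since $\ell\ge3k$, the construction in Subsection~\ref{subsec:results} gives the matching
lower bound on $\delta_\alpha(K_r,\ell)$.
\end{proof}

\end{document}
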